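\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\BBT}{\mathbb{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ke}{\mathop{\mathsf{Ker}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}[2]{\xrightarrow{#1(#2)}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\upshape}

\title{A Dichotomy for Coalgebraic Weak Bisimulation over Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Milner's construction turns weak bisimulation into strong bisimulation of a
saturated system. Goncharov and Pattinson extended it to coalgebras over
order-enriched monads with an algebraic operation, and proposed a change of
transition type for weighted systems, where algebraicity may fail. We determine
the exact range of such reductions. For a strict monad with a unital operation,
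either a weak naturality law holds and Milner's construction is correct for all
observation patterns, or bisimilarity fails to be transitive for some pattern,
so that no change of type can succeed. For semiring-weighted systems the
dividing line is idempotence, which refutes the proposed reduction. We then give
a correct one for a class of patterns that includes weak and delay bisimulation.
It needs only two laws relating addition to the order, and covers real, matrix
and power series weights on arbitrary state spaces.
\end{abstract}

\section{Introduction}

Much of the theory of weak bisimulation for labelled transition systems is
inherited from strong bisimulation: one replaces transitions by weak transitions
and compares the resulting systems strongly~\cite{Milner}. For quantitative
systems this is problematic. The probability of reaching a set of states is not
the sum of the probabilities of reaching its elements, so the definition of Baier
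and Hermanns~\cite{BH} computes weak transitions relative to the very equivalence
that is being tested. It is then not even evident that two weak bisimulations
are contained in a common one.

Goncharov and Pattinson~\cite{GP} cast definitions of this kind in a general
form. Their $B$-bisimulations are parametric in an order-enriched monad, a binary
operation $\oplus$ on it, and an \emph{observation pattern} $B$ that lists the
observable sets of traces. Their main theorem says that Milner's construction is
correct if $\oplus$ is algebraic~\cite[Theorem~16]{GP}. For systems weighted in a
continuous semiring, with join as the operation, they state that
$B$-bisimulation is strong bisimulation of a system over the continuation
monad~\cite[Theorem~19]{GP}. This suggests that a reduction always exists once
the transition type may change.

We show that, for a reduction that is to handle all patterns, a change of type
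never helps. Algebraicity can be weakened to a law that we call \emph{unit
naturality}. Provided that the least element of the monad behaves like a zero,
this law is also necessary, and not just for Milner's construction: without it,
$B$-bisimilarity is not transitive for some $B$ (Theorem~\ref{thm:dich}). For
weighted systems the law holds precisely if the semiring is idempotent. In
particular, Theorem~19 of~\cite{GP} is false as stated. It fails for fully
probabilistic systems, and over a four-element semiring it fails for ordinary
weak bisimulation.

The picture changes if every language in the pattern is \emph{unitary}, i.e.\
its minimal automaton has at most one accepting state. This is so for weak and
delay bisimulation. For these patterns we reduce $B$-bisimulation to strong
bisimulation of a system of \emph{hitting weights}, whenever addition in the
semiring distributes over joins and has a Riesz decomposition property
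(Theorem~\ref{thm:riesz}). Nothing is required of multiplication beyond the axioms
of a continuous semiring, and there is no bound on the weights or the number of
states. The proof carries an argument from potential theory over to semirings
without cancellation or division.

\section{Preliminaries}\label{sec:prelims}

Let $F$ be a set functor and $g\colon X\to FX$ a coalgebra. An equivalence $E$ on
$X$ with projection $\pi\colon X\to X/E$ is a \emph{kernel} (or \emph{strong})
\emph{bisimulation} if it is the kernel of a coalgebra morphism, equivalently if
$E\subseteq\Ke(F\pi\circ g)$.

A monad $\BBT=(T,\eta,(-)^\dagger)$ on sets is \emph{completely ordered} if every
$TX$ is a directed-complete partial order with least element $\bot$ and
$f^\dagger(p)$ is continuous both in $p\in TX$ and in $f\colon X\to TY$, with maps
ordered pointwise. It is \emph{strict} if $f^\dagger(\bot)=\bot$ and
$(\lambda x.\,\bot)^\dagger(p)=\bot$. An \emph{operation} on $\BBT$ is a family of
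continuous maps $\oplus\colon TX\times TX\to TX$ that is preserved by $Tu$ for
all injective $u$. It is \emph{unital} if $\bot\oplus p=p=p\oplus\bot$, and
\emph{algebraic} if it is preserved by every $f^\dagger$. In~\cite{GP},
operations are required to be preserved by all $Tu$. We ask for less because
join, the operation used there for weighted systems, does not in general meet
that requirement.

For $b\subseteq A^*$ and $w\in A^*$ let $b/w=\{w'\mid ww'\in b\}$. An
\emph{observation pattern} over $A$ is a set $B$ of languages closed under these
derivatives. Given a silent label $\tau$, the \emph{weak pattern} consists of
$\emptyset$, $\tau^*$ and $\tau^*a\tau^*$ for $a\ne\tau$. The \emph{delay
pattern} consists of $\emptyset$, $\{\epsilon\}$, $\tau^*$ and $\tau^*a$ for
$a\neq\tau$. A \emph{system} is a map $f\colon X\to T(X\times A)$. For
$h\colon X\to Y$ let $f^B_h\colon X\to(TY)^B$ be the least solution of
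\begin{equation}\label{eq:rec}\tag{$\bigstar$}
f^B_h(x)(b)=
\left.\begin{cases}\eta(h(x))&\text{if }\epsilon\in b\\
\bot&\text{otherwise}\end{cases}\right\}
\oplus\bigl(\lambda(y,a).\,f^B_h(y)(b/a)\bigr)^\dagger(f(x)).
\end{equation}
Following~\cite{GP}, an equivalence $E$ is a \emph{$B$-bisimulation} if
$E\subseteq\Ke(f^B_\pi)$, and two states are \emph{$B$-bisimilar} if some
$B$-bisimulation relates them.

A \emph{continuous semiring} $R$ carries a directed-complete partial order with
least element $0$ for which sum and product are continuous. We always assume
that binary joins $\sqcup$ exist. We call $R$ \emph{idempotent} if $1+1=1$, and
\emph{naturally ordered} if $r\le t$ implies $t=r+s$ for some $s$. The monad
$\BBT_R$ has $T_RX=R^X$, point masses as unit, and
$f^\dagger(p)(y)=\sum_xp(x)\cdot f(x)(y)$. It is completely ordered and strict,
and pointwise join is a unital operation on it. An \emph{$R$-weighted system} is
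a system over $\BBT_R$, considered with $\oplus=\sqcup$. We write $x\tr{a}{r}y$
for $f(x)(y,a)=r$.

The \emph{hitting weights} of a set $U\subseteq X$ are the least solution of
\begin{equation}\label{eq:W}
W(x,b,U)=[\epsilon\in b\text{ and }x\in U]\ \sqcup\
\sum\nolimits_{y,a}f(x)(y,a)\cdot W(y,b/a,U),
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise. Reading
\eqref{eq:rec} coordinatewise gives $f^B_\pi(x)(b)(C)=W(x,b,C)$ for $C\in X/E$.
Hence $E$ is a $B$-bisimulation iff $W(x,b,C)=W(y,b,C)$ for all $(x,y)\in E$,
$b\in B$ and $C\in X/E$.

\section{Examples}\label{sec:examples}

Strong bisimilarity is transitive for every functor. In each of the following
systems $B$-bisimilarity is not, so none of them admits a reduction to strong
bisimilarity. We write equivalences as partitions, such as $xy|z$. Note that the
languages $\emptyset$ and $\{\epsilon\}$ impose no condition on an equivalence.

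\smallskip\noindent\textbf{Weighted Systems.}
Let $R$ be any continuous semiring in which $2=1+1$ differs from $1$. Take
$b=\{\epsilon,a\}$, $B=\{b,\{\epsilon\},\emptyset\}$ and
\[
x\tr a1x,\qquad x\tr a1z,\qquad y\tr a1z,\qquad z\tr a2z.
\]
For $U=\{x,y\},\{z\},\{x,z\},\{y\}$ the values of $W(-,b,U)$ at $(x,y,z)$ are
$(1,1,0)$, $(1,1,2)$, $(2,1,2)$, $(0,1,0)$, respectively. So $xy|z$ and $xz|y$ are
$B$-bisimulations. But $y$ and $z$ are not $B$-bisimilar, since $W(y,b,U)=1$ and
$W(z,b,U)=2$ whenever $y,z\in U$.

\smallskip\noindent\textbf{Fully Probabilistic Systems.}
Weights above $1$ are not essential. Let $R=[0,\infty]$, $b=\{c,ca,d\}$ and
$B=\{b,\{\epsilon,a\},\{\epsilon\},\emptyset\}$. Take $z\tr a1z'$, $z'\tr a1z'$,
\[
s_0\tr d{1/2}z,\qquad s_0\tr d{1/2}z',\qquad
s_1\tr c{1/2}z,\qquad s_2\tr c{1/2}z',
\]
and $\tau$-loops of probability $1/2$ at $s_1$ and $s_2$. Then $2\,W(s_i,b,U)$
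equals
\[
[z\in U]+[z'\in U],\qquad [z\in U]\sqcup[z'\in U],\qquad [z'\in U]
\]
for $i=0,1,2$, respectively. Both $s_0s_1|s_2|z|z'$ and $s_0|s_1s_2|zz'$ are
$B$-bisimulations, whereas every set containing $z$ separates $s_0$ from $s_2$.

\smallskip\noindent\textbf{Systems with Silent Steps Only.}
Let $R_4$ be the chain $0<\delta<1<\infty$. The sum of two nonzero elements is
$\infty$, except that $\delta+\delta=\delta$. Multiplication is commutative with
$\infty\cdot\infty=\infty$ and $\delta\cdot r=\delta$ for $r\ne0$. This is a
continuous semiring. Take the weak pattern and
\[
x\tr\tau1y,\qquad x\tr\tau\delta z,\qquad y\tr\tau\delta z.
\]
Only $\tau^*$ yields nonzero hitting weights, and at $(x,y,z)$ these are
\[
\begin{array}{c|cccccc}
U&\{x\}&\{y\}&\{z\}&\{x,y\}&\{y,z\}&\{x,y,z\}\\\hline
W(-,\tau^*,U)\;&\;(1,0,0)\;&\;(1,1,0)\;&\;(\delta,\delta,1)\;&\;(1,1,0)\;&
\;(\infty,1,1)\;&\;(\infty,1,1)
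\end{array}
\]
Thus $xy|z$ and $x|yz$ are weak bisimulations, while $xz|y$ and $xyz$ are not.

\begin{rem}
Each example contradicts Theorem~19 of~\cite{GP}, and also Lemma~8 there, by
which $B$-bisimulations are closed under joins. The proof of that lemma uses that
related states agree on all Kleene approximants of~\eqref{eq:rec}, but they need
only agree in the limit. The proof of the theorem needs the embedding
$\kappa(p)(c)=\sum_xp(x)\cdot c(x)$ into the continuation monad to preserve joins.
However, for $x\neq y$ and $c$ constantly $1$ we have
$\kappa(\eta x\sqcup\eta y)(c)=1+1$ and
$\kappa(\eta x)(c)\sqcup\kappa(\eta y)(c)=1$. Theorem~16 of~\cite{GP} is not
affected.
\end{rem}

\section{Milner's Construction, Exactly}\label{sec:dich}

Milner's construction replaces $f$ by $f^B_{\mathrm{id}}\colon X\to(TX)^B$. To
compare this system with its quotients we only have to move renamings past
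$\oplus$, and only for the left arguments that occur in~\eqref{eq:rec}.

\begin{defn}[Unit naturality]
An operation $\oplus$ is \emph{unit natural} if
\[
Tu(t\oplus p)=Tu(t)\oplus Tu(p)
\]
for all $u\colon X\to Y$, all $p\in TX$ and all
$t\in\{\bot\}\cup\{\eta(x)\mid x\in X\}$.
\end{defn}

Algebraic operations are unit natural, and so is every natural transformation
$T^2\to T$ with continuous components. For instance, $p\oplus q=p+(1+\sum_xp(x))\,q$ is a unital and natural
operation on $\BBT_{[0,\infty]}$. It is not algebraic, as it does not commute with
doubling all weights.

\begin{lemma}\label{lem:suff}
If $\oplus$ is unit natural, then $f^B_\pi=(T\pi)^B\circ f^B_{\mathrm{id}}$ for
every surjection $\pi$.
\end{lemma}

Conversely, any violation of the law can be turned into a system like the
probabilistic one of Section~\ref{sec:examples}. A state $s_0$ produces
$\eta(z)\oplus p$ in a single step. A state $s_1$ produces the same value by
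way of~\eqref{eq:rec}, and a state $s_2$ behaves like $s_1$ after renaming along $u$. Comparing
$s_0$ with $s_2$ tests the law.

\begin{lemma}\label{lem:nec}
Let $\BBT$ be strict and $\oplus$ unital. If $B$-bisimilarity is transitive for
all label sets, patterns and systems, then $\oplus$ is unit natural.
\end{lemma}

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\oplus$ be an operation on a completely ordered monad $\BBT$. Consider the
following statements, where (ii)--(v) range over all label sets $A$, all patterns
$B$ over $A$ and all systems $f\colon X\to T(X\times A)$.
\begin{enumerate}
\item The operation $\oplus$ is unit natural.
\item The $B$-bisimulations on $(X,f)$ are the kernel bisimulations on
$(X,f^B_{\mathrm{id}})$.
\item The $B$-bisimulations on $(X,f)$ are the kernel bisimulations of some
coalgebra $X\to FX$, for some functor $F$ that may depend on $B$ and $f$.
\item The equivalence generated by any family of $B$-bisimulations on $(X,f)$ is
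a $B$-bisimulation.
\item $B$-bisimilarity on $(X,f)$ is transitive.
\end{enumerate}
Each statement implies the next. If $\BBT$ is strict and $\oplus$ is unital, all
five are equivalent.
\end{theorem}

The implication from (i) to (ii) removes algebraicity from Theorem~16
of~\cite{GP} altogether, since operations in the sense of that paper are natural.
The converse needs some nondegeneracy assumption: for the operation
$(p\oplus q)(x)=q(x)^2$ on $\BBT_{[0,\infty]}$ every $f^B_h$ is $\bot$, so (ii)
holds and (i) does not.

In an idempotent continuous semiring, join equals sum and is therefore algebraic.
All other semirings are covered by the first example of
Section~\ref{sec:examples}. This gives:

\begin{corollary}\label{cor:idem}
For $R$-weighted systems, each of (i)--(v) holds iff $R$ is idempotent.
\end{corollary}

\section{Weak Bisimulation as Bisimulation of Hitting Weights}\label{sec:riesz}

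By Corollary~\ref{cor:idem}, a reduction for non-idempotent weights has to
restrict the pattern. The example over $R_4$ shows that it has to restrict the
semiring too, if the weak pattern is to be included. We take the name for the
first restriction from Eilenberg~\cite{Eilenberg}.

\begin{defn}[Unitary pattern]
A language $b$ is \emph{unitary} if $b/w=b/w'$ for all $w,w'\in b$. A pattern is
\emph{unitary} if all its members are.
\end{defn}

The weak and the delay pattern are unitary. So is the pattern that consists of
$\emptyset$ and all languages $\tau^*a_1\tau^*\cdots a_n\tau^*$ with $n\geq 0$ and
$a_i\ne\tau$.

\begin{defn}[Riesz semiring]
A continuous semiring is a \emph{Riesz semiring} if for all $r,s,t$
\begin{align}
&r+(s\sqcup t)=(r+s)\sqcup(r+t),\tag{R1}\label{R1}\\
&r\sqcup s\le t\le r+s\quad\text{implies}\quad t=r+s'\text{ for some }s'\le s.
\tag{R2}\label{R2}
\end{align}
\end{defn}

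Taking $s=t$ in \eqref{R2} shows that Riesz semirings are naturally ordered. As
neither law mentions multiplication, the class is closed under the usual
constructions.

\begin{lemma}\label{lem:riesz}
A continuous semiring is a Riesz semiring if it is
\begin{enumerate}
\item idempotent, or
\item naturally and totally ordered, or
\item naturally ordered with monus~\cite{GeertsPoggi}, i.e.\ for all $r,t$ there
is a least $s$ such that $t\le r+s$.
\end{enumerate}
Products of Riesz semirings are Riesz semirings. If $R$ is a Riesz semiring, then
so are the semiring of $S\times S$ matrices over $R$ for any set $S$, and the
semiring of formal power series with coefficients in $R$ over any monoid.
\end{lemma}

A $B$-bisimulation respects the hitting weights of its classes. We need it to
respect those of \emph{unions} of classes as well, and we establish this through a
sequence of lemmas about a single matrix.

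Fix a Riesz semiring $R$, a set $Z$ and $P\colon Z\times Z\to R$. Functions
$g\colon Z\to R$ are ordered, added and multiplied by scalars on the right
pointwise, and $(Pg)(z)=\sum_{z'}P(z,z')\cdot g(z')$. Call $g$ \emph{excessive} if
$Pg\le g$. Excessive functions are closed under sums, right scalar multiples and
directed suprema. Write $v\preccurlyeq g$ if $g=v+e$ for some excessive $e$. This
transitive relation is the specific order of potential theory.

\begin{lemma}\label{lem:spec}
Let $v$ be excessive and choose $k$ with $v=k+Pv$. Then $v\preccurlyeq g$ iff
$v\le g$ and $k+Pg\le g$. In that case there is a greatest $e$ with $v+e\le g$,
and it is excessive and satisfies $v+e=g$.
\end{lemma}

Consequently, for excessive $v$ and $U\subseteq Z$ with indicator function
$\one_U$, there is a $\le$-least $g$ such that $v\preccurlyeq g$ and $\one_U\le g$.
It is the least fixpoint of $g\mapsto\one_U\sqcup v\sqcup(k+Pg)$, and we denote
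it by $L_U(v)$. In particular, $\varphi_U=L_U(0)$ is the least excessive function
above $\one_U$, and the least solution of $\varphi_U=\one_U\sqcup P\varphi_U$.

The next lemma adapts an argument of Mokobodzki~\cite{Mokobodzki}. It says that if
$L_U(v)$ falls short of $1$ on a set $C$ by $l$, then a summand $\varphi_C\,l$ can be
split off from $L_{U\cup C}(v)$.

\begin{lemma}\label{lem:split}
Let $v$ be excessive and $U,C\subseteq Z$. Suppose that $l\le1$ satisfies
$L_U(v)(z)+l=L_U(v)(z)\sqcup1$ for all $z\in C$. Then
$v+\varphi_C\,l\preccurlyeq L_{U\cup C}(v)$.
\end{lemma}

Splitting off as much as possible yields a linear representation.

\begin{lemma}\label{lem:span}
Let $C_1,\dots,C_n\subseteq Z$ be such that every $\varphi_{C_i}$ is constant on
every $C_j$. Then there are $m_1,\dots,m_n\in R$ with
\[
\varphi_{C_1\cup\dots\cup C_n}=\varphi_{C_1}m_1+\dots+\varphi_{C_n}m_n.
\]
\end{lemma}

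We apply this to the product of a system with the minimal automaton of a language
$b\in B$. If $b$ is unitary, the hypothesis of Lemma~\ref{lem:span} is part of the
definition of a $B$-bisimulation. Let $H$ be the functor
\[
HX=(2^X\to R)^B,\qquad Hh(\xi)(b)(V)=\xi(b)(h^{-1}V),
\]
and define $f^\sharp\colon X\to HX$ by $f^\sharp(x)(b)(U)=W(x,b,U)$.

\begin{theorem}\label{thm:riesz}
Let $R$ be a Riesz semiring, $B$ a unitary pattern and $(X,f)$ an arbitrary
$R$-weighted system. An equivalence on $X$ is a $B$-bisimulation on $(X,f)$ iff it
is a kernel bisimulation on $(X,f^\sharp)$.
\end{theorem}

\begin{corollary}\label{cor:refine}
In this situation $B$-bisimilarity is the greatest $B$-bisimulation. For finite
$X$ it is obtained from the one-block partition by repeatedly choosing $b\in B$
and a block $C$ and splitting all blocks according to the values of $W(-,b,C)$,
until no further split is possible.
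\end{corollary}

\section{Examples, Revisited}

Neither hypothesis of Theorem~\ref{thm:riesz} can be omitted. In the first example
of Section~\ref{sec:examples}, $R$ may be any non-idempotent Riesz semiring, and the
only language that is not unitary has just two accepting states. The third
example uses the weak pattern and a semiring that satisfies \eqref{R1} but
not~\eqref{R2}.

\smallskip\noindent\textbf{Probabilistic and Integer Weighted Systems.}
Both $[0,\infty]$ and $\Nat\cup\{\infty\}$ are Riesz semirings. So the weak
bisimulations of Baier and Hermanns, which are the $B$-bisimulations for the weak
pattern~\cite[Lemma~10]{GP}, are the kernel bisimulations of $f^\sharp$ on state
spaces of any size. Here $f^\sharp$ cannot be replaced by $f^B_{\mathrm{id}}$.
Indeed, the total relation on the system $x\tr\tau1y$ is a weak bisimulation, but
$f^B_{\mathrm{id}}(x)(\tau^*)$ and $f^B_{\mathrm{id}}(y)(\tau^*)$ have total weights
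$1+1$ and $1$.

\smallskip\noindent\textbf{Systems with Store or Output.}
Adding a store with values in $S$ to weighted branching gives the monad
$X\mapsto T_R(S\times X)^S$. Adding output in a monoid $M$, such as elapsed time,
gives $X\mapsto T_R(M\times X)$. These are the monads $\BBT_{R'}$ for the
matrix and the power series semirings $R'$ of Lemma~\ref{lem:riesz}. So
Theorem~\ref{thm:riesz} covers both, and any iteration of the two. Multiplication
in these semirings does not in general preserve joins. For power series in $q$
over $[0,\infty]$, for instance, $(1\sqcup q)(1+q)=1+2q+q^2$, while
$(1+q)\sqcup q(1+q)=1+q+q^2$.

\smallskip\noindent\textbf{Continuations.}
The transformed system of~\cite[Theorem~19]{GP} records the least solution
of~\eqref{eq:W} with an arbitrary continuation $c\colon X\to R$ in place of the
indicator of $U$. Its kernel bisimulations must respect these values for all $c$
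that are constant on classes. This is too much to ask, even under the hypotheses
of Theorem~\ref{thm:riesz}. Let $R$ consist of the power series $m+n\zeta$ with
$m,n\in\Nat\cup\{\infty\}$ over the monoid $\{1,\zeta\}$, where $\zeta^2=\zeta$.
Take
\[
x\tr\tau1z,\qquad y\tr\tau{1+\zeta}z,\qquad z\tr\tau\zeta z.
\]
Then $W(-,\tau^*,\{z\})$ is $1+\infty\zeta$ at all three states and
$W(-,\tau^*,\{x,y\})$ is $1$ at $x$ and $y$, so $xy|z$ is a weak bisimulation.
But the continuation with $c(z)=\zeta$ and $c(x)=c(y)=0$ yields $\zeta$ at $x$ and
$2\zeta$ at $y$.

\section{Conclusions and Related Work}

For strict monads with a unital operation, unit naturality decides whether
$B$-bisimulation reduces to strong bisimulation for all patterns, and Milner's
construction succeeds whenever any reduction does. A change of transition type
becomes useful for unitary patterns, where hitting weights provide a reduction
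over all Riesz semirings.

\smallskip\noindent\textbf{Related work.}
The framework is that of~\cite{GP}, and the proof of Lemma~\ref{lem:suff} is the
fixpoint argument given there, with its hypothesis cut down to what is used.
Brengos~\cite{Brengos,BrengosLax} and Brengos, Miculan and Peressotti~\cite{BMP}
develop saturation in order-enriched categories. In~\cite{BrengosLax}, weak
bisimulation is strong bisimulation of a saturated system of the same type under
left distributivity, which in a Kleisli category is algebraicity of join. Without
this law, saturation is performed in a larger category.
Theorem~\ref{thm:dich} gives a condition that is necessary as well as sufficient,
and its necessity applies to every choice of target.
Miculan and Peressotti~\cite{MP} define weak bisimulation over semirings by
weighing first visits to a class. This agrees with~\eqref{eq:W} for probabilistic
systems but not for general weights, and our results concern~\eqref{eq:W}.

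The use of functions on subsets as a transition type is due to Sokolova, de Vink
and Woracek~\cite{SVW}, who treat generative probabilistic systems. For finite
Markov chains and singleton sets, Lemma~\ref{lem:span} belongs to classical
potential theory, cf.~\cite{ChoquetDeny}. The first half of the proof of
Lemma~\ref{lem:split} follows the idea behind Mokobodzki's decomposition theorem
for cones of potentials~\cite{Mokobodzki}. The second half is what makes
compatibility of multiplication with joins unnecessary.

\smallskip\noindent\textbf{Future work.}
Unlike Theorem~\ref{thm:dich}, Theorem~\ref{thm:riesz} gives only a sufficient
condition. We have not characterised the semirings that admit a reduction for the
weak pattern alone. In particular, we do not know whether natural order suffices
in place of \eqref{R1} and~\eqref{R2}.

\appendix
\section{Appendix: Proof Details}

\subsection*{Proof of Lemma~\ref{lem:suff}}

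The map $T\pi=(\eta\circ\pi)^\dagger$ is continuous. It is surjective because
$\pi$ has a section, and hence $T\pi(\bot)=\bot$. Let $g_n$ and $g'_n$ be the
Kleene approximants of $f^B_{\mathrm{id}}$ and $f^B_\pi$. Then
$(T\pi)^B\circ g_0=g'_0$. Suppose that $(T\pi)^B\circ g_n=g'_n$, and let $t$ be
$\eta(x)$ if $\epsilon\in b$ and $\bot$ otherwise. By unit naturality and the law
$T\pi\circ k^\dagger=(T\pi\circ k)^\dagger$,
\[
T\pi\bigl(g_{n+1}(x)(b)\bigr)
=T\pi(t)\oplus\bigl(\lambda(y,a).\,g'_n(y)(b/a)\bigr)^\dagger(f(x))
=g'_{n+1}(x)(b).
\]
The claim follows by taking suprema.\qed

\subsection*{Proof of Lemma~\ref{lem:nec}}

If $\eta(x)=\bot$ for some element $x$ of some set, then every $t$ in every $TY$ satisfies
$t=(\lambda x'.\,t)^\dagger(\eta(x))=\bot$, and there is nothing to prove. So
assume that $\eta$ never takes the value $\bot$. The case $t=\bot$ of unit
naturality follows from strictness and unitality. It remains to show, for
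$u\colon X\to Y$, $z\in X$ and $p\in TX$, that
\begin{equation}\label{eq:goal}
Tu(q)=\eta(u(z))\oplus Tu(p),\qquad\text{where }q=\eta(z)\oplus p.
\end{equation}

\smallskip\noindent\emph{The test system.}
Take the label set $A=\{a,c,d\}+Y$ and the pattern $B$ consisting of
\[
b_0=\{c,ca,d\},\qquad\{\epsilon,a\},\qquad\{\epsilon\},\qquad\emptyset,\qquad
\{y\}\quad(y\in Y).
\]
The state set is $S=X+Y+\{s_0,s_1,s_2\}$. We suppress coproduct injections. Let
$\gamma=[u,\mathrm{id}]\colon X+Y\to Y$, and call $w\in X+Y$ \emph{active} if
$\gamma(w)=u(z)$ and \emph{passive} otherwise. Put $p_w=p$ for $w\in X$ and
$p_w=Tu(p)$ for $w\in Y$. For $\ell\in A$ and $t\in TS$ write
$\ell.t=T(\lambda w.\,(w,\ell))(t)$. Define
\[
f(s_0)=d.q,\qquad f(s_1)=c.\eta(z),\qquad f(s_2)=c.\eta(u(z)),
\]
and let $f(w)=a.p_w$ for active $w$ and $f(w)=\gamma(w).\eta(w)$ for passive $w$.

Let $h$ be any map with domain $S$. By strictness and unitality, all approximants
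of $f^B_h(w)(\emptyset)$ are $\bot$. So $f^B_h(w)(\emptyset)=\bot$ and
$f^B_h(w)(\{\epsilon\})=\eta(h(w))$ for all $w\in S$. Unfolding~\eqref{eq:rec}
now gives
\begin{align*}
f^B_h(w)(\{\epsilon,a\})&=
 \begin{cases}\eta(h(w))\oplus Th(p_w)&\text{if $w$ is active}\\
 \eta(h(w))&\text{otherwise,}\end{cases}\\
f^B_h(w)(\{y\})&=
 \begin{cases}\eta(h(w))&\text{if $w$ is passive and $\gamma(w)=y$}\\
 \bot&\text{otherwise,}\end{cases}\\
f^B_h(s_0)(b_0)&=Th(q),\\
f^B_h(s_1)(b_0)&=\eta(h(z))\oplus Th(p),\\
f^B_h(s_2)(b_0)&=\eta(h(u(z)))\oplus Th(Tu(p)),
\end{align*}
and $f^B_h(w)(b_0)=\bot$ for $w\in X+Y$.

\smallskip\noindent\emph{Two bisimulations.}
Let $E_0$ identify $s_0$ with $s_1$ and nothing else. Its projection $h$ is
injective on $X$, so $Th(q)=\eta(h(z))\oplus Th(p)$. Hence $E_0$ is a
$B$-bisimulation. Let $E_1$ have as its classes the fibres of $\gamma$, $\{s_0\}$
and $\{s_1,s_2\}$. Its projection satisfies $h(u(x))=h(x)$ for $x\in X$, so
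$Th(Tu(p))=Th(p)$. By the formulas above, $E_1$ is a $B$-bisimulation too.

\smallskip\noindent\emph{Conclusion.}
By transitivity, some $B$-bisimulation $E$ relates $s_0$ and $s_2$. Let $h$ be its
projection. Suppose $w,w'\in X+Y$ and $\gamma(w)\ne\gamma(w')$. One of the two,
say $w$, is passive, and the language $\{\gamma(w)\}$ separates them because
$\eta(h(w))\ne\bot$. So $E$ does not relate them. As $Y$ is nonempty, there is
therefore a map $\rho\colon S/E\to Y$ with $\rho\circ h=\gamma$ on $X+Y$. In
particular $h$ is injective on $Y$, so the equality
$f^B_h(s_0)(b_0)=f^B_h(s_2)(b_0)$ reads
\[
T(h|_X)(q)=T(h|_Y)\bigl(\eta(u(z))\oplus Tu(p)\bigr).
\]
Applying $T\rho$ gives~\eqref{eq:goal}.\qed

\subsection*{Proof of Theorem~\ref{thm:dich}}

Under (i), Lemma~\ref{lem:suff} gives
$\Ke(f^B_\pi)=\Ke((T\pi)^B\circ f^B_{\mathrm{id}})$ for every projection $\pi$,
which is (ii). Clearly (ii) implies (iii). Let $E_i$ be kernel bisimulations of
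$g\colon X\to FX$ with projections $\pi_i$, and let $E$ be the equivalence they
generate. Its projection $\pi$ factors through each $\pi_i$, so
\[
E_i\subseteq\Ke(F\pi_i\circ g)\subseteq\Ke(F\pi\circ g).
\]
Thus $E\subseteq\Ke(F\pi\circ g)$, and (iii) implies (iv). Applying (iv) to two
bisimulations gives (v). Under the additional hypotheses, (v) implies (i) by
Lemma~\ref{lem:nec}.\qed

\subsection*{Proof of Lemma~\ref{lem:riesz}}

Here and below we use that in a naturally ordered semiring
\begin{equation}\label{eq:absorb}
r+d=r\quad\text{and}\quad r\le t\qquad\text{imply}\qquad t+d=t,
\end{equation}
as one sees by writing $t=r+s$.

In case (i), sum and join coincide. So \eqref{R1} holds, and \eqref{R2} holds with
$s'=s$. In case (ii), \eqref{R1} is monotonicity of addition. For \eqref{R2} write
$t=r+d$ and take $s'=\min(d,s)$.

In case (iii), write $t\ominus r$ for the least $s$ with $t\le r+s$. If $r\le t$,
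natural order gives $r+(t\ominus r)=t$. This proves \eqref{R2} with
$s'=t\ominus r$. For \eqref{R1}, put $m=(r+s)\sqcup(r+t)$ and $d=m\ominus r$. The
element $s_0=(r+s)\ominus r$ lies below both $s$ and $d$, and $r+s_0=r+s$. Write
$s=s_0+s_1$. Then $r+s+s_1=r+s_0+s_1=r+s$, so $m+s_1=m$ by~\eqref{eq:absorb}.
Moreover $s\le d+s_1$. In the same way $t\le d+t_1$ for some $t_1$ with $m+t_1=m$.
Hence
\[
r+(s\sqcup t)\le r+d+s_1+t_1=m.
\]
The reverse inequality is monotonicity.

Products, matrix semirings and power series semirings over continuous semirings
are continuous, and their sums and order are componentwise. So they inherit
\eqref{R1} and \eqref{R2}.\qed

\subsection*{Proof of Lemma~\ref{lem:spec}}

For functions $v\le g$, the set $\{e\mid v+e\le g\}$ contains $0$. It is closed
under binary joins by \eqref{R1}, and under directed suprema by continuity. Hence
it has a greatest element. The same holds if $e$ is in addition required to lie
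below a given function.

Let $v=k+Pv$. If $g=v+e$ with $e$ excessive, then $v\le g$ and $k+Pg=v+Pe\le g$.
Conversely, suppose $v\le g$ and $k+Pg\le g$, and let $e$ be greatest with
$v+e\le g$. Natural order gives $v+e=g$. Then $v+Pe=k+Pg\le g$, so $Pe\le e$.\qed

\subsection*{Proof of Lemma~\ref{lem:split}}

Put $g_0=L_U(v)$, $g=L_{U\cup C}(v)$ and $\chi=\one_C\,l$. Since $g_0\le g$, the
hypothesis on $l$ gives
\[
\one_{U\cup C}\le g_0+\chi\le g.
\]
Write $g_0=v+e_0$ with $e_0$ excessive. Let $e_1$ be greatest with $v+e_1\le g$;
it is excessive by Lemma~\ref{lem:spec}. Let $\psi$ be the least excessive
function above $\chi$, so that $\psi=\chi\sqcup P\psi$.

\smallskip\noindent\emph{Splitting off $\psi$.}
From $v+\chi\le g$ we get $\chi\le e_1$, hence $\psi\le e_1$ and $v+\psi\le g$.
We also have $v\preccurlyeq g_0+\psi$ and $\one_{U\cup C}\le g_0+\psi$, so
$g\le g_0+\psi$ by minimality of $g$. Together,
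\[
(v+\psi)\sqcup e_0\le g\le(v+\psi)+e_0.
\]
Let $e$ be the greatest function below $e_0$ with $v+\psi+e\le g$. By \eqref{R2},
$v+\psi+e=g$. We show that $e$ is excessive. First, $Pe\le Pe_0\le e_0$. Second,
$\psi+e\le e_1$, so $P(\psi+e)\le e_1$. By \eqref{R1},
\begin{align*}
v+\psi+Pe&=(v+\chi+Pe)\sqcup\bigl(v+P(\psi+e)\bigr)\\
&\le(g_0+\chi)\sqcup(v+e_1)\le g.
\end{align*}
Hence $Pe\le e$ by the choice of $e$.

\smallskip\noindent\emph{Replacing $\psi$ by $\varphi_C\,l$.}
The function $\varphi_C\,l$ is excessive and lies above $\chi$. So
$\varphi_C\,l=\psi+d$ for some function $d$. Choose $l'$ with $l+l'=1$. Then
$\psi+\varphi_C\,l'$ is excessive and lies above $\one_C$, whence
\[
\varphi_C\le\psi+\varphi_C\,l'\le\varphi_C\,l+\varphi_C\,l'=\varphi_C.
\]
It follows that $\varphi_C+d=\psi+d+\varphi_C\,l'=\varphi_C$. As $g$ is excessive
and lies above $\one_C$, we have $\varphi_C\le g$, and so $g+d=g$
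by~\eqref{eq:absorb}. Therefore
$g=v+\psi+d+e=v+\varphi_C\,l+e$ with $e$ excessive.\qed

\subsection*{Proof of Lemma~\ref{lem:span}}

Let $V$ be the set of all functions $\sum_i\varphi_{C_i}m_i$ with $m_i\in R$. Its
members are excessive and constant on every $C_j$. We show that $L_U$ maps $V$ into
$V$ for every union $U$ of some of the $C_j$, by induction on their number. The
lemma then follows because $0\in V$.

For the empty union, $L_\emptyset(v)=v$. Suppose the claim holds for $U$, let $C$
be a nonempty one of the $C_j$, let $v\in V$ and put $g=L_{U\cup C}(v)$. Write
$v=k+Pv$ and $\varphi_C=k'+P\varphi_C$. For every $t\in R$ we have
$v+\varphi_C\,t=(k+k't)+P(v+\varphi_C\,t)$. So by Lemma~\ref{lem:spec}
\begin{align*}
D&:=\{t\in R\mid v+\varphi_C\,t\preccurlyeq g\}\\
 &\phantom{:}=\{t\in R\mid v+\varphi_C\,t\le g\text{ and }k+k't+Pg\le g\}.
\end{align*}
This set contains $0$, and the second description shows that it is closed under
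directed suprema. By Zorn's lemma it has a maximal element $t$. Put
$v'=v+\varphi_C\,t\in V$. From $v'\preccurlyeq g$ we get $L_{U\cup C}(v')\le g$.
From $v\preccurlyeq v'\preccurlyeq L_{U\cup C}(v')$ we get the reverse
inequality. Thus $L_{U\cup C}(v')=g$.

By the induction hypothesis, $g_0=L_U(v')$ belongs to $V$, so it has a constant
value $r$ on $C$. By \eqref{R2} there is $l\le1$ with $r+l=r\sqcup1$.
Lemma~\ref{lem:split}, applied to $v'$, gives $t+l\in D$, so $t+l=t$ by
maximality. Since $g_0\ge\varphi_C\,t\ge\one_C\,t$, we have $t\le r$. Now
\eqref{eq:absorb} gives $r=r+l=r\sqcup1$.

Hence $\one_{U\cup C}\le g_0$. As $v'\preccurlyeq g_0$, this implies
$g=L_{U\cup C}(v')\le g_0$. The reverse inequality is clear, so $g=g_0\in V$.\qed

\subsection*{Proof of Theorem~\ref{thm:riesz}}

By the definition of $H$, an equivalence $E$ is a kernel bisimulation on
$(X,f^\sharp)$ iff
\begin{equation}\label{eq:closed}
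W(x,b,U)=W(y,b,U)
\end{equation}
for all $(x,y)\in E$, all $b\in B$ and all unions $U$ of $E$-classes. It is a
$B$-bisimulation iff \eqref{eq:closed} holds for single classes. So we assume the
latter and prove the former.

Fix $b\in B$. We may assume $b\neq\emptyset$, since otherwise both sides are $0$.
Let $B'=\{b/w\mid w\in A^*\}\subseteq B$. As $\epsilon\in b/w$ iff $w\in b$, and
$b$ is unitary, exactly one member $b_*$ of $B'$ contains $\epsilon$. Put
$Z=X\times B'$ and
\[
P\bigl((x,b'),(y,b'')\bigr)=\sum\nolimits_{a\,:\,b'/a=b''}f(x)(y,a).
\]
The equations~\eqref{eq:W} for the languages in $B'$ refer only to each other, and
they take the form $g=\one_{U\times\{b_*\}}\sqcup Pg$. Therefore
\[
W(x,b',U)=\varphi_{U\times\{b_*\}}(x,b')\qquad(b'\in B',\ U\subseteq X).
\]

Let $U=C_1\cup\dots\cup C_n$ be a finite union of classes. The bisimulation
condition for $b_*$ says that every $\varphi_{C_i\times\{b_*\}}$ is constant on
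every $C_j\times\{b_*\}$. By Lemma~\ref{lem:span} there are $m_i\in R$ such that
\[
W(x,b,U)=\sum\nolimits_iW(x,b,C_i)\cdot m_i\qquad\text{for all }x\in X.
\]
The bisimulation condition for $b$ now gives~\eqref{eq:closed}.

For an arbitrary union $U$ of classes, consider the functions
$\varphi_{U'\times\{b_*\}}$, where $U'\subseteq U$ is a finite union of classes.
They form a directed set. Its supremum is excessive and lies between
$\one_{U\times\{b_*\}}$ and $\varphi_{U\times\{b_*\}}$, so it equals the latter.
Hence \eqref{eq:closed} follows from the finite case.\qed

\subsection*{Proof of Corollary~\ref{cor:refine}}

Kernel bisimulations are closed under joins, as shown in the proof of
Theorem~\ref{thm:dich}. So by Theorem~\ref{thm:riesz} there is a greatest
$B$-bisimulation $E$, and it is $B$-bisimilarity. Throughout the refinement every
block is a union of $E$-classes: this holds initially, and \eqref{eq:closed} shows
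that splitting by such a block does not separate $E$-related states. For finite
$X$ only finitely many splits are possible. The final partition is a
$B$-bisimulation that contains $E$, and hence equals $E$.\qed

\end{document}
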